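\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\emptyset}{\varnothing}

\title{Non-Isomorphic Skeletons with the Same Spectrum of\\ Markov Equivalence Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A directed acyclic graph (DAG) describes a family of conditional independence relations. DAGs that describe the same family form a \emph{Markov equivalence class} (MEC). The members of a class share their underlying undirected graph, the \emph{skeleton}, so the acyclic orientations of any graph $G$ split into MECs. The multiset of the sizes of these classes is the \emph{spectrum} of $G$.

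Radhakrishnan, Solus and Uhler found by computer that, for each $n\le 10$, the connected graphs on $n$ vertices have pairwise different spectra. They also found that the connected triangle-free graphs in this range are told apart by the polynomial that counts MECs by their number of v-structures. To our knowledge, it has remained open whether either statement holds for all $n$.

We show that both statements fail. We give two non-isomorphic connected planar graphs on $23$ vertices whose MECs can be matched so that both the size and the number of v-structures are preserved. We also give two connected triangle-free graphs on $13$ vertices with the same v-structure polynomial. Arbitrarily many graphs can share both statistics, even among bipartite graphs of large girth and among highly connected chordal graphs. Almost every connected $K_6$-minor-free graph shares them with superpolynomially many others. The proofs find a linear relation between the effects of a few pendant subgraphs and then turn it into an equality, using a graph whose symmetries permute its attachment points evenly.

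\section{Introduction}
\label{sec:intro}

In a causal DAG, the vertices are random variables and the arrows are direct causal influences \citep{pearl}. Conditional independence information identifies such a DAG only up to Markov equivalence. By a theorem of \citet{verma}, two DAGs are Markov equivalent exactly when they have the same skeleton and the same v-structures, that is, the same induced subgraphs $a\to b\leftarrow c$. The size of an MEC thus measures how much of the causal structure is left undetermined by observation.

For example, the path $a-b-c$ has four orientations. The orientation $a\to b\leftarrow c$ is alone in its class, and the other three form a second class. The spectrum of this path is $\{1,3\}$.

\citet{rsu17} attached two generating functions to a skeleton $G$:
\[
S(G;z)=\sum_{k\ge 1}\frac{s_k(G)}{k^{z}},\qquad M(G;x)=\sum_{k\ge 0}m_k(G)\,x^k .
\]
Here $s_k(G)$ is the number of MECs on $G$ with $k$ members, and $m_k(G)$ is the number of MECs on $G$ with $k$ v-structures. The function $S$ encodes the spectrum. Adding an isolated vertex changes neither function, so one compares connected graphs. By exhaustive computation they showed that $S$ is a complete isomorphism invariant of connected graphs on $n$ vertices for each $n\le 10$ \citep{rsu17}. In the same range $M$ is not complete, but it is complete on connected triangle-free graphs \citep{rsu18}. There are more than eleven million connected graphs on ten vertices, and no two have the same spectrum. This raises the question whether the class sizes always determine the skeleton.

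\paragraph{Our Contributions}
We answer the question in the negative. We work with the \emph{joint enumerator} $F(G)$, which records the number of MECs on $G$ with each given size and each given number of v-structures. It determines both $S$ and $M$.

Our main result is an explicit pair of non-isomorphic connected graphs with the same joint enumerator (Theorem~\ref{thm:main}). They are planar and have $23$ vertices, $38$ edges and maximum degree $4$. For the polynomial $M$, we give a pair of connected planar graphs of girth $5$ on $13$ vertices (Theorem~\ref{thm:trianglefree}). The proofs use no computer search.

We then show that natural restrictions on the skeleton do not restore completeness. Arbitrarily many non-isomorphic connected graphs can have the same joint enumerator. They can be taken bipartite of any prescribed girth or more, or chordal and $\kappa$-connected for any prescribed $\kappa$ (Theorem~\ref{thm:families}). In many sparse classes, failure is the typical behaviour. For every fixed $t\ge 6$ and $d$, all but an exponentially small fraction of the labelled connected $K_t$-minor-free graphs on $n$ vertices share their joint enumerator with more than $n^d$ pairwise non-isomorphic graphs of the same kind (Theorem~\ref{thm:typical}).

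\paragraph{Related Work}
\citet{gillispie} tabulated the sizes of MECs on up to ten vertices. \citet{he} gave recursive methods for finding the size of one class, and \citet{wienobst} gave a polynomial-time algorithm. \citet{schmid} and \citet{jahn} studied the class size of a random DAG. The closest work to ours is that of \citet{rsu17,rsu18}, who also computed $S$ and $M$ for paths, cycles, stars and several other families. We know of no earlier pair of non-isomorphic connected graphs with the same spectrum, and of no triangle-free such pair with the same polynomial $M$.

Describing an MEC by its restrictions to the two sides of a separator, together with a summary at the boundary, is a technique of \citet{sharma}. There the summary is called a \emph{shadow}, and we keep the name. Those shadows are used to count classes and do not track class sizes. Ours consist of different data, and we prove the gluing formulas that we need.

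Reflecting a rotationally symmetric subgraph, called a \emph{rotor}, goes back to \citet{bsst}. \citet{tutte} used it to construct graphs with the same Tutte polynomial, and \citet{markstrom} discusses its limits for other partition functions. Recently, \citet{ivanov} used a $12$-vertex gadget that realizes exactly the even permutations of four ports, in work on graph reconstruction. Our planar rotor has the same kind of symmetry. Linear relations between rooted graphs are the subject of the connection matrices of \citet{fls}, and the vanishing of antisymmetrized sums is used by \citet{draisma} to characterize partition functions. Exchanging pendant subgraphs to obtain statements about almost all graphs is due to \citet{schwenk}. \citet{makowsky} applied this to graph polynomials on addable classes.

\paragraph{Technical Overview:}
Suppose that a rooted graph $B$ is attached to a graph $A$ by a bridge. An MEC of the resulting graph restricts to an MEC on each side. If the bridge lies in no v-structure, the size of the class is the product of the sizes of the two restrictions times $\sigma+\sigma'$. Here $\sigma$ and $\sigma'$ are the fractions of the members of the two restrictions in which the respective end of the bridge has no parent. We therefore group the classes on $B$ by this fraction. The resulting vector, together with one more entry, is the shadow of $B$. The joint enumerator of the whole graph is a linear function of it (Lemma~\ref{lem:bridge}).

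Infinitely many fractions occur, so shadows do not lie in a space of finite dimension. Small graphs, however, use only a few fractions. A single vertex, a path on three vertices rooted at an end, and a triangle use only $1$ and $1/3$. This gives a linear relation between attaching these three graphs and attaching nothing (Lemma~\ref{lem:relations}).

To pass from a linear relation to an equality, we attach the four dependent objects to four terminals of a graph in which every even permutation of the terminals extends to an automorphism. We compare this graph with the one in which two of the objects are swapped. The difference of their joint enumerators is an alternating function of the four objects, and it respects the linear relation in each argument. It is therefore zero (Lemma~\ref{lem:rotor}). If no odd permutation extends to an automorphism, the two graphs are not isomorphic.

For highly connected examples we replace the bridge by a clique separator. Then no explicit relation is needed. The shadows of $n$-vertex graphs have $2^{O(n\log n)}$ coordinates, while there are $2^{\Omega(n^2)}$ chordal graphs, so some relation exists.

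\paragraph{Paper Structure:}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:gluing} states the problem, proves the gluing formulas and derives the linear relations. Section~\ref{sec:examples} constructs the two explicit pairs. Section~\ref{sec:families} constructs large families and treats random graphs. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminary}
\label{sec:prelim}

\subsection{Existing definitions and related results}

All graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A \emph{bridge} is an edge that lies on no cycle. A graph is \emph{$2$-edge-connected} if it is connected and has no bridge. A graph is \emph{chordal} if it has no induced cycle of length at least four. A graph whose vertices can be split into a clique and an independent set is chordal. The \emph{join} $G\vee K_m$ is obtained from $G$ by adding $m$ new vertices, each adjacent to all other vertices. An isomorphism of rooted graphs is required to map root to root.

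\begin{definition}[\textbf{DAG, v-structure, MEC}]
A \emph{DAG on $G$} is an acyclic orientation of $G$. If $a\to b$, then $a$ is a \emph{parent} of $b$. A \emph{source} is a vertex with no parent. A \emph{v-structure} consists of a vertex $b$ and an unordered pair of non-adjacent parents of $b$. An \emph{MEC on $G$} is a maximal set of DAGs on $G$ that have the same v-structures. For an MEC $\cC$, we write $|\cC|$ for its number of members and $\nu(\cC)$ for the number of v-structures of any member.
\end{definition}

By \citet{verma}, this agrees with the statistical definition of an MEC.

\begin{definition}[\textbf{Addable class, pendant copy}]
A class of graphs is \emph{addable} if a graph belongs to it exactly when all its components do, and it is closed under adding an edge between two different components. A \emph{pendant copy} of a connected rooted graph $J$ in $G$ is a set $W\subseteq V(G)$ such that exactly one edge joins $W$ to $V(G)\setminus W$, and $G[W]$, rooted at its end of this edge, is isomorphic to $J$.
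\end{definition}

The next result is needed only for Theorem~\ref{thm:typical}. \citet{msw} proved it for addable classes that are small, and \citet{nstw} proved that every proper minor-closed class is small.

\begin{theorem}[\citep{msw,nstw}]
\label{thm:msw}
Let $\cA$ be an addable minor-closed class that does not contain all graphs, and let $G_n$ be a uniformly random graph in $\cA$ with vertex set $[n]$. Then $G_n$ is connected with probability at least $1/e$. For every connected rooted graph $J$ in $\cA$ there is an $\alpha>0$ such that, for all large $n$, the graph $G_n$ has at least $\alpha n$ pendant copies of $J$ with probability at least $1-e^{-\alpha n}$.
\end{theorem}

\subsection{New Terminology and Related Results}

\subsubsection{Joint Enumerator}

Take an indeterminate $x$ and an indeterminate $y_p$ for each prime $p$. Let $\cR=\mathbb{Z}[x,\,y_p^{\pm1}: p\text{ prime}]$, which is an integral domain. For a positive rational $q=\prod_p p^{e_p}$ put $\sz{q}=\prod_p y_p^{e_p}$, and put $\sz{0}=0$. Then $\sz{1}=1$ and $\sz{q}\sz{q'}=\sz{qq'}$ for all rationals $q,q'\ge 0$.

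\begin{definition}[\textbf{Joint enumerator}]
The \emph{joint enumerator} of a graph $G$ is
\[
F(G)=\sum_{\cC}x^{\nu(\cC)}\sz{|\cC|}\in\cR,
\]
where the sum is over the MECs on $G$.
\end{definition}

For example, the path on three vertices has joint enumerator $\sz{3}+x$.

\begin{observation}
\label{obs:specialize}
$F(G)=F(G')$ if and only if some bijection between the MECs on $G$ and the MECs on $G'$ preserves the size and the number of v-structures. Setting every $y_p=1$ in $F(G)$ gives $M(G;x)$. Setting $x=1$ and $y_p=p^{-z}$ gives $S(G;z)$.
\end{observation}
\begin{proof}
By unique factorization, distinct pairs $(\nu,s)$ with $s\ge1$ give distinct monomials $x^{\nu}\sz{s}$. The two substitutions send such a monomial to $x^\nu$ and to $s^{-z}$, respectively.
\end{proof}

\subsubsection{Limbs and Shadows}

\begin{definition}[\textbf{Limb}]
A \emph{limb} is either a connected rooted graph or the \emph{empty limb} $\emptyset$. Let $A$ be a graph, $t\in V(A)$, and $B$ a limb with root $r$. We write $A\oplus_t B$ for the disjoint union of $A$ and $B$ together with the bridge $tr$. We put $A\oplus_t\emptyset=A$.
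\end{definition}

\begin{definition}[\textbf{Dependent and interchangeable limbs}]
An \emph{invariant} is a function $\Phi$ from graphs to an integral domain that takes equal values on isomorphic graphs. Limbs $B_1,\dots,B_k$ are \emph{$\Phi$-dependent} if there are $\lambda_1,\dots,\lambda_k$ in the domain, not all zero, such that
\[
\sum_{i=1}^k\lambda_i\,\Phi(A\oplus_t B_i)=0\qquad\text{for every graph $A$ and every $t\in V(A)$.}
\]
Limbs $B$ and $B'$ are \emph{$\Phi$-interchangeable} if $\Phi(A\oplus_tB)=\Phi(A\oplus_tB')$ for every $A$ and $t$.
\end{definition}

\begin{definition}[\textbf{Shadow}]
\label{def:shadow}
Let $B$ be a graph with root $r$, and let $\cC$ be an MEC on $B$. Let $\sigma(\cC)\in[0,1]$ be the fraction of the members of $\cC$ in which $r$ is a source. For a set $P$ of neighbours of $r$, let $\cC^P$ be the set of members of $\cC$ in which the parent set of $r$ is $P$. For rational $\sigma\in[0,1]$, define
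\[
f_\sigma(B)=\sum_{\cC:\ \sigma(\cC)=\sigma}x^{\nu(\cC)}\sz{|\cC|},
\qquad
c(B)=\sum_{\cC}\ \sum_{P\neq\emptyset}x^{\nu(\cC)+|P|}\sz{|\cC^P|}.
\]
The \emph{shadow} of $B$ consists of $c(B)$ and the finitely supported vector $f(B)=\sum_\sigma f_\sigma(B)\,\mathbf{e}_\sigma$, where the $\mathbf{e}_\sigma$ are the standard basis vectors.
\end{definition}

Note that $\sum_\sigma f_\sigma(B)=F(B)$.

\subsubsection{Rotors}

\begin{definition}[\textbf{Rotor}]
A \emph{$k$-rotor}, for $k\ge3$, is a graph $R$ with distinct \emph{terminals} $t_1,\dots,t_k$ such that, for every even permutation $\pi$ of $[k]$, some automorphism of $R$ maps $t_i$ to $t_{\pi(i)}$ for all $i$. We write $R[B_1,\dots,B_k]$ for the graph obtained by attaching the limb $B_i$ at $t_i$ for every $i$.
\end{definition}

\begin{definition}[\textbf{Rooted chiral rotor}]
A \emph{rooted chiral $k$-rotor} is a $2$-edge-connected graph $R$ with distinct terminals $t_1,\dots,t_k$ and a root $\rho$ that is not a terminal, with the following property. Every automorphism of $R$ that fixes $\rho$ maps terminals to terminals, and the permutations of the terminals obtained in this way are exactly the even ones.
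\end{definition}

\section{Gluing MECs across a Separator}
\label{sec:gluing}

We address the following two questions.

\begin{problem}[\textbf{Completeness of the spectrum}]
\label{prob:S}
Let $G$ and $G'$ be connected graphs with the same number of vertices and with $S(G;z)=S(G';z)$. Must $G$ and $G'$ be isomorphic?
\end{problem}

\begin{problem}[\textbf{Completeness of the v-structure polynomial}]
\label{prob:M}
Let $G$ and $G'$ be connected triangle-free graphs with the same number of vertices and with $M(G;x)=M(G';x)$. Must $G$ and $G'$ be isomorphic?
\end{problem}

\subsection{Gluing along a bridge}

\begin{lemma}
\label{lem:bridge}
Let $A$ be a graph rooted at $t$, and let $B$ be a non-empty limb. Then
\begin{equation}
\label{eq:bridge}
F(A\oplus_tB)=c(B)\,F(A)+\sum_\sigma f_\sigma(B)\,L_\sigma(A),
\qquad\text{where}\quad
L_\sigma(A)=c(A)+\sum_{\tau}\sz{\sigma+\tau}\,f_\tau(A).
\end{equation}
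\end{lemma}
\begin{proof}
Let $r$ be the root of $B$. No cycle uses the bridge $tr$. Hence a DAG on $A\oplus_tB$ is an arbitrary triple consisting of a DAG $D_A$ on $A$, a DAG $D_B$ on $B$, and a direction of the bridge. Its v-structures are those of $D_A$, those of $D_B$, and those that use the bridge. If $t\to r$, the v-structures that use the bridge are $t\to r\leftarrow p$, one for each parent $p$ of $r$ in $D_B$. If $r\to t$, they are $r\to t\leftarrow p$, one for each parent $p$ of $t$ in $D_A$.

In particular, all members of one MEC on $A\oplus_tB$ have $D_A$ in one MEC $\cC_A$ on $A$ and $D_B$ in one MEC $\cC_B$ on $B$. We sort the classes into three kinds.

\textbf{Case 1:} \emph{No v-structure uses the bridge.} The class is determined by $(\cC_A,\cC_B)$. Its members are the triples in which $t\to r$ and $r$ is a source of $D_B$, and the triples in which $r\to t$ and $t$ is a source of $D_A$. Their number is
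\[
\bigl(\sigma(\cC_A)+\sigma(\cC_B)\bigr)\,|\cC_A|\,|\cC_B| .
\]
A pair $(\cC_A,\cC_B)$ gives a class exactly when this number is not zero, and the class has $\nu(\cC_A)+\nu(\cC_B)$ v-structures. Since $\sz{0}=0$, these classes contribute $\sum_{\sigma,\tau}\sz{\sigma+\tau}f_\sigma(B)f_\tau(A)$.

\textbf{Case 2:} \emph{Some v-structure has the form $t\to r\leftarrow p$.} The v-structures that use the bridge then determine its direction and the non-empty parent set $P$ of $r$ in $D_B$. So these classes correspond to the triples $(\cC_A,\cC_B,P)$ with $P\ne\emptyset$ and $\cC_B^P\neq\emptyset$. Such a class has $|\cC_A|\,|\cC_B^P|$ members and $\nu(\cC_A)+\nu(\cC_B)+|P|$ v-structures. These classes contribute $F(A)\,c(B)$.

\textbf{Case 3:} \emph{Some v-structure has the form $r\to t\leftarrow p$.} By symmetry, these classes contribute $c(A)F(B)=c(A)\sum_\sigma f_\sigma(B)$.

The sum of the three contributions is \eqref{eq:bridge}.
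\end{proof}

The entry $c(B)$ multiplies $F(A)=F(A\oplus_t\emptyset)$, so the empty limb can absorb it.

\begin{corollary}
\label{cor:dependent}
Let $B_1,\dots,B_m$ be non-empty limbs such that $f(B_1),\dots,f(B_m)$ are linearly dependent over $\cR$. Then $B_1,\dots,B_m,\emptyset$ are $F$-dependent.
\end{corollary}
\begin{proof}
Suppose that $\sum_i\lambda_if(B_i)=0$, where the $\lambda_i$ are not all zero. By Lemma~\ref{lem:bridge}, for every $A$ and $t$,
\[
\sum_i\lambda_iF(A\oplus_tB_i)-\Bigl(\sum_i\lambda_ic(B_i)\Bigr)F(A\oplus_t\emptyset)=0.\qedhere
\]
\end{proof}

\subsection{Linear relations among small limbs}

We regard the complete graph $K_n$ as a limb with an arbitrary root. For $n\in\{3,4\}$, let $P_n^{\mathrm e}$ be the path on $n$ vertices rooted at an end, and let $P_n^{\mathrm m}$ be the same path rooted at an inner vertex.

\begin{observation}
\label{obs:table}
We have $c(K_1)=0$, $c(K_2)=x$, and
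\begin{gather*}
f(K_1)=\mathbf e_1,\qquad f(K_2)=\sz{2}\mathbf e_{1/2},\qquad f(K_3)=\sz{6}\mathbf e_{1/3},\\
f(P_3^{\mathrm e})=\sz{3}\mathbf e_{1/3}+x\,\mathbf e_1,\qquad
f(P_3^{\mathrm m})=\sz{3}\mathbf e_{1/3}+x\,\mathbf e_0,\\
f(P_4^{\mathrm e})=\sz{4}\mathbf e_{1/4}+x\sz{2}(\mathbf e_{1/2}+\mathbf e_1),\qquad
f(P_4^{\mathrm m})=\sz{4}\mathbf e_{1/4}+x\sz{2}(\mathbf e_{1/2}+\mathbf e_0).
\end{gather*}
\end{observation}
\begin{proof}
The graph $K_n$ has one class, of size $n!$, and the root is a source in a fraction $1/n$ of its members. The root of $K_1$ has no neighbour. The root of $K_2$ has a parent in exactly one DAG. This gives the values for complete graphs.

On a path with $n$ vertices, a DAG without v-structures is directed away from a single vertex. These $n$ DAGs form one class, with $\sigma=1/n$ for every root. The path $a-b-c$ has one further class, $\{a\to b\leftarrow c\}$. It has $\sigma=1$ for the root $a$ and $\sigma=0$ for the root $b$.

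The path $a-b-c-d$ has two further classes, each with one v-structure and two members. In the class with $a\to b\leftarrow c$, the edge $cd$ has either direction, so $\sigma=1$ for the root $a$ and $\sigma=0$ for the root $b$. In the class with $b\to c\leftarrow d$, the edge $ab$ has either direction, so $\sigma=1/2$ for both roots.
\end{proof}

\begin{lemma}
\label{lem:relations}
The following hold.
\begin{enumerate}
\item The four limbs $P_3^{\mathrm e},K_3,K_1,\emptyset$ are $F$-dependent.
\item The five limbs $P_3^{\mathrm e},P_3^{\mathrm m},P_4^{\mathrm e},P_4^{\mathrm m},\emptyset$ are $F$-dependent.
\item The three limbs $K_1,K_2,\emptyset$ are $M$-dependent.
\end{enumerate}
\end{lemma}
\begin{proof}
Observation~\ref{obs:table} gives
\[
f(K_3)=\sz{2}f(P_3^{\mathrm e})-x\sz{2}f(K_1),
\qquad
f(P_4^{\mathrm e})-f(P_4^{\mathrm m})=\sz{2}\bigl(f(P_3^{\mathrm e})-f(P_3^{\mathrm m})\bigr).
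\]
Items 1 and 2 follow from Corollary~\ref{cor:dependent}.

For item 3, set every $y_p=1$ in \eqref{eq:bridge}. If $\sigma>0$, each $\sz{\sigma+\tau}$ becomes $1$. So $L_1(A)$ and $L_{1/2}(A)$ become equal, and Observation~\ref{obs:table} gives
\[
M(A\oplus_tK_2;x)=M(A\oplus_tK_1;x)+x\,M(A;x).\qedhere
\]
\end{proof}

\subsection{Gluing along a clique}

This subsection is needed only for the highly connected examples of Theorem~\ref{thm:families}. Fix a set $K$ of $s$ vertices. A \emph{$K$-graph} is a graph that contains $K$ as a clique. Let $D$ be a DAG on a $K$-graph. We write $\pi_D$ for the linear order that $D$ induces on $K$. For $v\in K$, let $P_D(v)$ be the set of parents of $v$ outside $K$, and let $X_D=\{v\in K:P_D(v)\neq\emptyset\}$.

\begin{definition}[\textbf{Cell, profile}]
Let $W$ be a $K$-graph and $Y\subseteq K$. Among the DAGs $D$ on $W$ with $Y\subseteq X_D$, put two in the same group if they have the same v-structures and the same set $P_D(v)$ for every $v\in Y$. The groups are the \emph{$Y$-cells} of $W$. The \emph{profile} of a $Y$-cell $\cD$ is the triple $(Y,d,\mu)$, where $d_v=|P_D(v)|$ for $v\in Y$ and $D\in\cD$, and
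\[
\mu(\pi,X)=|\{D\in\cD:\ \pi_D=\pi,\ X_D=X\}|
\]
for each linear order $\pi$ on $K$ and each $X\subseteq K$. For a profile $p=(Y,d,\mu)$, let $h_p(W)$ be the sum of $x^{\nu(\cD)}$ over the $Y$-cells $\cD$ with profile $p$. Here $\nu(\cD)$ is the number of v-structures of any member of $\cD$.
\end{definition}

\begin{lemma}
\label{lem:clique}
There are elements $\gamma(p,p')\in\cR$, depending only on the profiles $p$ and $p'$, such that all $K$-graphs $U$ and $W$ with $V(U)\cap V(W)=K$ satisfy
\[
F(U\cup W)=\sum_{p,p'}\gamma(p,p')\,h_p(U)\,h_{p'}(W).
\]
\end{lemma}
\begin{proof}
We first show that the DAGs on $U\cup W$ are the unions of a DAG $D$ on $U$ and a DAG $D'$ on $W$ with $\pi_D=\pi_{D'}$. It suffices to check that such a union is acyclic. A shortest directed cycle in it would have vertices in both $V(U)\setminus K$ and $V(W)\setminus K$. It would then contain a directed path from some $u\in K$ to some other $v\in K$ with a non-empty interior in $V(W)\setminus K$. Since $D'$ is acyclic, the edge $uv$ is directed from $u$ to $v$. Replacing the path by this edge gives a shorter directed cycle, a contradiction.

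A v-structure of the union lies in $U$, lies in $W$, or is \emph{crossing}, meaning that it lies in neither. It cannot lie in both, because $K$ is a clique. The crossing v-structures are exactly the $a\to v\leftarrow b$ with $v\in K$, $a\in P_D(v)$ and $b\in P_{D'}(v)$. So the set of crossing v-structures determines, and is determined by, the set $Y=X_D\cap X_{D'}$ together with $P_D(v)$ and $P_{D'}(v)$ for $v\in Y$.

Hence an MEC on $U\cup W$ is specified by a set $Y$, a $Y$-cell $\cD$ of $U$ and a $Y$-cell $\cD'$ of $W$. Its members are the pairs $(D,D')\in\cD\times\cD'$ with $\pi_D=\pi_{D'}$ and $X_D\cap X_{D'}=Y$. Every triple $(Y,\cD,\cD')$ for which such a pair exists gives a class, and different triples give different classes. If the two profiles are $p=(Y,d,\mu)$ and $p'=(Y,d',\mu')$, the class has $\nu(\cD)+\nu(\cD')+\sum_{v\in Y}d_vd'_v$ v-structures. The formula therefore holds with
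\[
\gamma(p,p')=x^{\sum_{v\in Y}d_vd'_v}\ \Bigl\langle\ \sum_\pi\ \sum_{X\cap X'=Y}\mu(\pi,X)\,\mu'(\pi,X')\Bigr\rangle ,
\]
and with $\gamma(p,p')=0$ when $p$ and $p'$ have different first entries.
\end{proof}

\begin{lemma}
\label{lem:chordal-dependent}
For $m\ge1$, let $F_m$ be the invariant $F_m(G)=F(G\vee K_m)$. For some $k\ge4$, there are $k$ pairwise non-isomorphic chordal limbs that are $F_m$-dependent.
\end{lemma}
\begin{proof}
Let $K$ consist of a vertex $t$ and the $m$ vertices added by the join, so that $s=m+1$. For a non-empty limb $B$, let $W_B=(\{t\}\oplus_tB)\vee K_m$. For every graph $A$ containing $t$,
\[
(A\oplus_tB)\vee K_m=(A\vee K_m)\cup W_B ,
\]
and the two graphs on the right are $K$-graphs that share exactly the vertices of $K$. By Lemma~\ref{lem:clique}, any linear relation among the vectors $(h_p(W_B))_p$, for finitely many limbs $B$, shows that these limbs are $F_m$-dependent.

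Consider limbs with $n=2a$ vertices. Every DAG comes from a linear order of its vertices, so $W_B$ has at most $(n+s)!$ DAGs. All profiles that occur thus lie in a fixed set of size at most
\[
2^s\,n^s\,\bigl((n+s)!+1\bigr)^{s!\,2^s}=2^{O(a\log a)},
\]
where the implied constant depends only on $m$.

Now take a clique on $a$ vertices that contains the root. Add $a$ further vertices, each adjacent to a non-empty subset of the clique and to nothing else. This gives at least $(2^a-1)^a/(2a)!=2^{a^2-O(a\log a)}$ pairwise non-isomorphic chordal limbs. For large $a$ there are more limbs than profiles, so their vectors are linearly dependent over $\mathbb Z[x]$.
\end{proof}

\section{Constructing the Counterexamples}
\label{sec:examples}

\subsection{From a linear relation to an equality}

\begin{lemma}
\label{lem:rotor}
Let $\Phi$ be an invariant, let $R$ be a $k$-rotor, and let $B_1,\dots,B_k$ be $\Phi$-dependent limbs. Then
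\[
\Phi(R[B_1,B_2,B_3,\dots,B_k])=\Phi(R[B_2,B_1,B_3,\dots,B_k]).
\]
\end{lemma}
\begin{proof}
For any map $j:[k]\to[k]$, put $G_j=R[B_{j(1)},\dots,B_{j(k)}]$. Let $\tau$ be the transposition $(1\ 2)$, and put $\Delta(j)=\Phi(G_j)-\Phi(G_{j\circ\tau})$. We must show that $\Delta(\mathrm{id})=0$.

\begin{claim}
\label{claim:repeat}
If $j$ is not injective, then $\Delta(j)=0$.
\end{claim}
\begin{proof}
If $\pi$ is an even permutation, an automorphism of $R$ that maps each $t_i$ to $t_{\pi(i)}$ extends to an isomorphism from $G_{j\circ\pi}$ to $G_j$. Suppose that $j(a)=j(b)$ with $a\ne b$. Then $j\circ\tau=j\circ\pi$ for the even permutation $\pi=(a\ b)\circ\tau$. So $G_{j\circ\tau}$ is isomorphic to $G_j$.
\end{proof}

Let $\lambda_1,\dots,\lambda_k$ be the coefficients of a dependence, and choose $a$ with $\lambda_a\neq0$. For $i\in[k]$, let $j_i$ map $a$ to $i$ and fix every other element. The graphs $G_{j_i}$ have the form $A\oplus_{t_a}B_i$ for one graph $A$ that does not depend on $i$. Likewise, the graphs $G_{j_i\circ\tau}$ have the form $A'\oplus_{t_{\tau(a)}}B_i$ for one graph $A'$. Applying the dependence to $A$ and to $A'$ gives
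\[
\sum_{i=1}^k\lambda_i\,\Delta(j_i)=0 .
\]
For $i\ne a$ we have $j_i(a)=j_i(i)$, so $\Delta(j_i)=0$ by Claim~\ref{claim:repeat}. Since $j_a=\mathrm{id}$, we are left with $\lambda_a\Delta(\mathrm{id})=0$. The values lie in an integral domain, so $\Delta(\mathrm{id})=0$.
\end{proof}

\subsection{A planar pair with the same spectrum}

\begin{definition}[\textbf{The graph $R_4$}]
The graph $R_4$ has four terminals $t_1,\dots,t_4$ and a vertex $ij$ for each of the twelve ordered pairs of distinct elements of $[4]$. The vertex $ij$ is adjacent to $ji$ and to the two vertices $ik$ with $k\notin\{i,j\}$. It is also adjacent to the terminal $t_l$ for which $(i,j,k,l)$ is an even permutation of $(1,2,3,4)$, where $k$ is the remaining element. Thus the terminals have the neighbourhoods
\[
t_1:\{24,43,32\},\qquad t_2:\{13,34,41\},\qquad t_3:\{21,14,42\},\qquad t_4:\{12,23,31\}.
\]
\end{definition}

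\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
  every node/.style={circle,draw,fill=white,inner sep=1pt,minimum size=14pt,font=\scriptsize}]
\foreach \lab/\ang/\rad in {12/120/1.15,13/60/1.15,21/180/1.15,23/240/1.15,32/300/1.15,31/0/1.15,
  14/90/2.2,24/210/2.2,34/330/2.2,41/90/5,42/210/5,43/330/5}
  \node (v\lab) at (\ang:\rad) {$\lab$};
\foreach \lab/\ang/\rad in {4/0/0,3/150/1.9,1/270/1.9,2/30/1.9}
  \node[fill=gray!30] (t\lab) at (\ang:\rad) {$t_{\lab}$};
\foreach \uu/\vv in {12/13,13/14,14/12,21/23,23/24,24/21,31/32,32/34,34/31,41/42,42/43,43/41,
  12/21,13/31,14/41,23/32,24/42,34/43}
  \draw (v\uu)--(v\vv);
\foreach \uu/\vv in {1/24,1/43,1/32,2/13,2/34,2/41,3/21,3/14,3/42,4/12,4/23,4/31}
  \draw (t\uu)--(v\vv);
\end{tikzpicture}
\caption{The rotor $R_4$. To obtain the first graph of Theorem~\ref{thm:main}, join $t_1$ to an end of a new three-vertex path, $t_2$ to a vertex of a new triangle, and $t_3$ to a new vertex. To obtain the second, exchange the path and the triangle.}
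\label{fig:rotor}
\end{figure}

\begin{lemma}
\label{lem:R4}
The graph $R_4$ is planar and $2$-edge-connected, and has $16$ vertices and $30$ edges. Its automorphisms map terminals to terminals and induce exactly the even permutations of them.
\end{lemma}
\begin{proof}
The vertices $ij$ induce a truncated tetrahedron $T$, which is planar and $2$-edge-connected and has $18$ edges. The three neighbours of $t_l$ lie on the hexagonal face of $T$ formed by the pairs that avoid $l$. Placing $t_l$ in this face gives the plane drawing in Figure~\ref{fig:rotor}. The terminals add $12$ edges and no bridge.

For an even permutation $\pi$, the map $ij\mapsto\pi(i)\pi(j)$, $t_l\mapsto t_{\pi(l)}$ is an automorphism.

Conversely, let $\varphi$ be an automorphism. The terminals have degree $3$ and the other vertices have degree $4$, so $\varphi$ preserves $T$. The triangles of $T$ are the four sets $T_i=\{ij:j\ne i\}$. Hence $\varphi(T_i)=T_{\pi(i)}$ for some permutation $\pi$. The vertex $ij$ is the only vertex of $T_i$ with a neighbour in $T_j$, so $\varphi(ij)=\pi(i)\pi(j)$. The terminal $t_l$ is the only terminal with no neighbour in $T_l$, so $\varphi(t_l)=t_{\pi(l)}$. Since $12$ is adjacent to $t_4$, the vertex $\pi(1)\pi(2)$ is adjacent to $t_{\pi(4)}$. By the definition of $R_4$, this means that $\pi$ is even.
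\end{proof}

We can now answer Problem~\ref{prob:S}.

\begin{theorem}
\label{thm:main}
The graphs
\[
G=R_4[P_3^{\mathrm e},K_3,K_1,\emptyset]\qquad\text{and}\qquad G'=R_4[K_3,P_3^{\mathrm e},K_1,\emptyset]
\]
are non-isomorphic connected planar graphs with $23$ vertices, $38$ edges and maximum degree $4$. They satisfy $F(G)=F(G')$. In particular, $S(G;z)=S(G';z)$ and $M(G;x)=M(G';x)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:R4}, $R_4$ is a planar $4$-rotor. The limbs add $3+3+1=7$ vertices and, with their bridges, $3+4+1=8$ edges. They preserve planarity and create no vertex of degree above $4$. Item 1 of Lemma~\ref{lem:relations} and Lemma~\ref{lem:rotor} give $F(G)=F(G')$. The statements about $S$ and $M$ follow from Observation~\ref{obs:specialize}.

If all bridges are deleted from $G$ or from $G'$, then $R_4$ is the only component with more than three vertices. An isomorphism from $G$ to $G'$ would therefore restrict to an automorphism of $R_4$. It would map each terminal to a terminal that carries an isomorphic limb. The four limbs are pairwise non-isomorphic, so it would induce the transposition $(1\ 2)$. This contradicts Lemma~\ref{lem:R4}.
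\end{proof}

\subsection{A triangle-free pair with the same v-structure polynomial}

Let $R_3$ consist of a cycle $z_0z_1\cdots z_8z_0$ and one more vertex, adjacent to $z_1$, $z_4$ and $z_7$. Its terminals are $(t_1,t_2,t_3)=(z_3,z_6,z_0)$. The following theorem answers Problem~\ref{prob:M}.

\begin{theorem}
\label{thm:trianglefree}
The graphs $G=R_3[K_1,K_2,\emptyset]$ and $G'=R_3[K_2,K_1,\emptyset]$ are non-isomorphic connected planar graphs of girth $5$ on $13$ vertices, and $M(G;x)=M(G';x)$.
\end{theorem}
\begin{proof}
The graph $R_3$ is planar and $2$-edge-connected, and it has $10$ vertices and girth $5$. The limbs add three vertices and no cycle. The rotation $z_i\mapsto z_{i+3}$, with indices modulo $9$, shows that $R_3$ is a $3$-rotor. Item 3 of Lemma~\ref{lem:relations} and Lemma~\ref{lem:rotor} give $M(G;x)=M(G';x)$.

An isomorphism from $G$ to $G'$ would restrict to an automorphism $\varphi$ of $R_3$ that exchanges $z_3$ and $z_6$. In $R_3$, the only neighbour of $z_3$ of degree $3$ is $z_4$, and the only neighbour of $z_6$ of degree $3$ is $z_7$. So $\varphi(z_4)=z_7$. But $z_4$ and $z_6$ are at distance $2$, while their images $z_7$ and $z_3$ are at distance $3$. This is a contradiction.
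\end{proof}

\section{Large Families with the Same Spectrum}
\label{sec:families}

\subsection{Interchangeable limbs}

\begin{lemma}
\label{lem:many}
Let $R$ be a rooted chiral $k$-rotor, let $B_1,\dots,B_k$ be pairwise non-isomorphic $\Phi$-dependent limbs, and let $L\ge2$. Root the graphs
\[
H=R[B_1,B_2,B_3,\dots,B_k]\qquad\text{and}\qquad H'=R[B_2,B_1,B_3,\dots,B_k]
\]
at the root $\rho$ of $R$. For $0\le j\le L$, let $J_j$ be the limb formed by a new root $z$, to which $j$ copies of $H$ and $L-j$ copies of $H'$ are attached by bridges. Then:
\begin{enumerate}
\item $J_0,\dots,J_L$ have the same number of vertices and are pairwise non-isomorphic, even as unrooted graphs;
\item they are pairwise $\Phi$-interchangeable, and $\Phi(J_0)=\dots=\Phi(J_L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $H$ and $H'$ are not isomorphic as rooted graphs. In each of them, $R$ is the component that contains $\rho$ once all bridges are deleted. An isomorphism would restrict to an automorphism of $R$ that fixes $\rho$. It would then permute the terminals, and map each to a terminal carrying an isomorphic limb. So it would induce the odd permutation $(1\ 2)$, which is impossible.

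The graphs $H$ and $H'$ have the same number $h$ of vertices, so each $J_j$ has $Lh+1$ vertices. Deleting $z$ from $J_j$ leaves components with $h$ vertices each. Deleting any other vertex leaves a component with at least $(L-1)h+1>h$ vertices. Hence every isomorphism between two of the $J_j$ fixes $z$. It then preserves the number of copies of $H$ attached to $z$. This proves item 1.

For any graph $A$ and any $t\in V(A)$, the graph $A\oplus_tR$ is a $k$-rotor, because an automorphism of $R$ that fixes $\rho$ extends by the identity on $A$. Lemma~\ref{lem:rotor} for this rotor gives $\Phi(A\oplus_tH)=\Phi(A\oplus_tH')$. So $H$ and $H'$ are $\Phi$-interchangeable. We pass from $J_j$ to $J_{j+1}$, and from $A\oplus_tJ_j$ to $A\oplus_tJ_{j+1}$, by replacing one attached copy of $H'$ with $H$. This proves item 2.
\end{proof}

\subsection{Large girth and large connectivity}

\begin{lemma}
\label{lem:rotors}
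For all $k\ge4$ and $g\ge1$, there is a bipartite rooted chiral $k$-rotor of girth at least $g$, and there is a chordal rooted chiral $k$-rotor.
\end{lemma}
\begin{proof}
Define a graph $Z$ with four levels: the root $\rho$, a set $Q=\{q_\pi\}$, a set $W=\{w_{\pi,i}\}$, and the terminals $T=\{t_1,\dots,t_k\}$. Here $\pi$ ranges over the even permutations of $[k]$, and $i$ ranges over $[k]$. The edges are
\[
\rho\,q_\pi,\qquad q_\pi\,w_{\pi,i},\qquad w_{\pi,i}\,t_{\pi(j)}\quad(1\le j\le i).
\]
All edges join consecutive levels, so $Z$ is bipartite. Every edge lies on a path $\rho,q_\pi,w_{\pi,i},t_{\pi(j)}$. For any even $\pi'\ne\pi$, the path $\rho,q_{\pi'},w_{\pi',k},t_{\pi(j)}$ closes it to a cycle. Hence $Z$ is $2$-edge-connected.

Let $Z'$ be obtained from $Z$ by replacing every edge with a path of length $g$. It is bipartite and has girth at least $g$. Let $Z''$ be obtained from $Z$ by making $\{\rho\}\cup Q\cup T$ a clique. It is chordal, since $W$ is independent. Both graphs are $2$-edge-connected. Each even permutation $\beta$ acts on both of them by fixing $\rho$ and mapping
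\[
q_\pi\mapsto q_{\beta\pi},\qquad w_{\pi,i}\mapsto w_{\beta\pi,i},\qquad t_j\mapsto t_{\beta(j)} .
\]

Conversely, let $\varphi$ be an automorphism of $Z'$ or of $Z''$ that fixes $\rho$. In $Z'$, the sets $Q$, $W$ and $T$ consist of the vertices at distance $g$, $2g$ and $3g$ from $\rho$, and two vertices of $Z$ are adjacent in $Z$ exactly when they are at distance $g$. In $Z''$, the set $W$ consists of the vertices at distance $2$ from $\rho$. There each vertex of $Q$ has $k$ neighbours in $W$, while each terminal has at least $k!/2>k$. In both cases, $\varphi$ preserves the levels and induces an automorphism of $Z$.

Let $\varphi(q_{\mathrm{id}})=q_\pi$. The vertex $w_{\pi,i}$ is the only neighbour of $q_\pi$ in $Z$ that is adjacent to exactly $i$ terminals and lies in $W$. So $\varphi(w_{\mathrm{id},i})=w_{\pi,i}$. Hence $\varphi$ maps $\{t_1,\dots,t_i\}$ onto $\{t_{\pi(1)},\dots,t_{\pi(i)}\}$ for every $i$. It therefore induces the even permutation $\pi$ on the terminals.
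\end{proof}

\begin{theorem}
\label{thm:families}
Let $N$, $g$ and $\kappa$ be positive integers. Each of the following classes contains $N$ pairwise non-isomorphic connected graphs with the same number of vertices and the same joint enumerator:
\begin{enumerate}
\item the bipartite graphs of girth at least $g$;
\item the $\kappa$-connected chordal graphs.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $L=N+1$. For item 1, apply Lemma~\ref{lem:many} with $\Phi=F$, the bipartite $5$-rotor of Lemma~\ref{lem:rotors}, and the five limbs in item 2 of Lemma~\ref{lem:relations}. The non-empty limbs are trees, so every cycle of $J_j$ lies in a copy of the rotor. Hence the graphs $J_j$ are bipartite and have girth at least $g$.

For item 2, apply Lemma~\ref{lem:many} with $\Phi=F_\kappa$, the $k$ limbs of Lemma~\ref{lem:chordal-dependent}, and the chordal $k$-rotor of Lemma~\ref{lem:rotors}. Joining chordal graphs by bridges preserves chordality, and so does taking the join with a clique. Hence the graphs $J_j\vee K_\kappa$ are chordal. They are $\kappa$-connected, because deleting fewer than $\kappa$ vertices leaves a vertex adjacent to all others. They have the same joint enumerator, by the definition of $F_\kappa$. Finally, the complement of $J_j\vee K_\kappa$ is the complement of $J_j$ together with $\kappa$ isolated vertices. So these graphs are pairwise non-isomorphic, as the $J_j$ are.
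\end{proof}

\subsection{Typical graphs in minor-closed classes}

Let $R_4^+$ be obtained from $R_4$ by adding a root $\rho$ adjacent to the four terminals. By Lemma~\ref{lem:R4}, it is a rooted chiral $4$-rotor. It has $17$ vertices, and it has no $K_6$ minor because deleting $\rho$ makes it planar. So the next theorem applies to the $K_t$-minor-free graphs for every $t\ge6$, and to the graphs of treewidth at most $w$ for every $w\ge16$.

\begin{theorem}
\label{thm:typical}
Let $\cA$ be an addable minor-closed class that contains $R_4^+$ and does not contain all graphs. Let $d$ be a positive integer, and let $G$ be a uniformly random connected graph in $\cA$ with vertex set $[n]$. With probability $1-e^{-\Omega(n)}$, there are more than $n^d$ pairwise non-isomorphic connected $n$-vertex graphs in $\cA$ with joint enumerator $F(G)$.
\end{theorem}
\begin{proof}
Put $L=d+1$. Let $J_0,\dots,J_L$ be given by Lemma~\ref{lem:many} for $\Phi=F$, the rotor $R_4^+$, and the limbs $P_3^{\mathrm e},K_3,K_1,\emptyset$. They are built from copies of $R_4^+$, $K_3$ and $K_1$ by adding bridges, so they belong to $\cA$. Let $b$ be their common number of vertices, and assume that $n>2b$. In a connected $n$-vertex graph, call a set of $b$ vertices a \emph{site} if exactly one edge leaves it.

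\begin{claim}
\label{claim:sites}
Two distinct sites are disjoint, and no edge joins them.
\end{claim}
\begin{proof}
A site is one of the two components left by deleting a bridge. Two components of this kind are nested, are disjoint, or together cover all vertices. Distinct sites have the same size, which is less than $n/2$, so they are disjoint. An edge between them would be the only edge leaving either one. Their union would then be the whole graph, which is impossible as $n>2b$.
\end{proof}

By Theorem~\ref{thm:msw}, there is an $\alpha>0$ such that, for large $n$, the graph $G$ has $N\ge\alpha n$ pendant copies of $J_0$ with probability at least $1-e^{1-\alpha n}$. Suppose that this happens. Choose non-negative integers $N_1,\dots,N_L$ with sum at most $N$. For each $j\ge1$, replace $N_j$ of these copies by $J_j$, using different copies for different $j$. By Claim~\ref{claim:sites}, the replacements do not interfere with one another.

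The resulting graph $G'$ is connected and has $n$ vertices. It belongs to $\cA$, since it is obtained by attaching members of $\cA$ to a subgraph of $G$ by bridges. Item 2 of Lemma~\ref{lem:many}, applied once for each replacement, gives $F(G')=F(G)$.

The replaced sets are sites of both $G$ and $G'$. By Claim~\ref{claim:sites}, any other site of either graph is disjoint from them and not adjacent to them. So it is a site of both graphs and induces the same rooted graph in both. Hence, for each $j\ge1$, the graph $G'$ has exactly $N_j$ more pendant copies of $J_j$ than $G$ has. Different choices of $(N_1,\dots,N_L)$ therefore give non-isomorphic graphs. The number of choices is
\[
\binom{N+L}{L}\ \ge\ \frac{(\alpha n)^{d+1}}{(d+1)!},
\]
which exceeds $n^d$ for large $n$.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

The sizes of the Markov equivalence classes on a connected graph do not determine the graph, even when the number of v-structures of each class is given as well. This remains so for planar graphs, for bipartite graphs of large girth, and for highly connected chordal graphs.

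The smallest counterexamples are not known. Our results and the computations in \citep{rsu17,rsu18} place their order between $11$ and $23$ for Problem~\ref{prob:S}, and between $11$ and $13$ for Problem~\ref{prob:M}.

Two cases are not settled here. The first is that of trees. If the automorphisms of a tree induce all even permutations of three or more vertices, they also induce the odd ones, so our construction gives nothing. We do not know whether $S$, $M$ or $F$ distinguishes all trees. The second is that of dense random graphs. Our examples need a symmetric subgraph that is attached to the rest in a restricted way, and they leave open whether the spectrum determines almost every graph on $n$ vertices.

\end{document}
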